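\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\cs}{\mathbf c}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\langle #1\rangle_{\mathcal M}}

\begin{document}
\title[Instability of the Maxwellian]{Failure of the Koch--Tataru Theorem for the Boltzmann Equation: Instability of the Maxwellian under Microscopic Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stability of the global Maxwellian for the hard sphere Boltzmann equation in $\R^3$ when the perturbation is uniformly small but its energy is not. We prove that the Maxwellian is nonlinearly unstable under bounded perturbations whose fluid part is small in $BMO^{-1}\cap L^5$. Thus the small data estimate of Koch and Tataru has no kinetic counterpart. The instability occurs even for data with exactly constant density, velocity and temperature. In contrast, the linearized equation is stable in all these classes. The mechanism is the slow steepening of a converging sound wave. The proof rests on the construction of this wave, an analysis of the initial layer, and a relative entropy estimate with Navier--Stokes accuracy.
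\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}
The Boltzmann equation for hard spheres reads
\begin{equation}\label{B}
\pa_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),\qquad (x,v)\in\R^3\times\R^3 .
\end{equation}
Here $Q$ is the symmetric bilinear operator determined by
\[
Q(F,F)=\int_{\R^3\times S^2}|(v-v_*)\cdot n|\,\{F(v')F(v_*')-F(v)F(v_*)\}\,dv_*dn,
\]
with $v'=v-[(v-v_*)\cdot n]n$ and $v_*'=v_*+[(v-v_*)\cdot n]n$. Let $\M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\M+\M^{1/2}f$. Then
\[
\pa_tf+v\cdot\nabla_xf=Lf+\Gamma(f,f),
\]
where $\Gamma(f,g)=\M^{-1/2}Q(\M^{1/2}f,\M^{1/2}g)$ and $Lf=2\Gamma(\M^{1/2},f)$. We write $\mathbb G^t$ for the solution operator of the linearized equation. The fluid part of the initial perturbation is
\[
U_0(x)=\int_{\R^3}(F_0-\M)\,(1,v,|v|^2)\,dv .
\]

The stability theory of $\M$ requires smallness both locally and at large spatial scales. At large scales, slow flows of the gas obey the incompressible Navier--Stokes equations. For those equations, Koch and Tataru \cite{KT} proved that data which are small in $BMO^{-1}$ give global solutions which stay small. We ask whether the same large scale condition, together with smallness in the sup norm, keeps a solution of \eqref{B} close to $\M$. The most favorable case of this question is $U_0\equiv0$.

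\subsection{Main results}
We first fix the notation. Let $\jb v=(1+|v|^2)^{1/2}$, let $L^\infty_\beta$ be the space with norm $\sup_v\jb v^\beta|f|$, and set
\[
\|f\|_\infty=\sup_{x,v}\jb v^4|f|,\qquad \|f\|_2=\sup_v\jb v^4\|f(\cdot,v)\|_{L^2_x},\qquad |G|_k=\int\jb v^k|G|\,dv .
\]
The space $BMO^{-1}$ consists of the divergences of $BMO$ vector fields. It contains $L^3(\R^3)$ and is contained in $\dot B^{-1}_{\infty,\infty}$. We fix a smooth function $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

A \emph{strong solution} is a nonnegative mild solution for which $\|f\|_\infty+\|f\|_2$ is bounded on compact time intervals. By the classical local theory \cite{CIP,UY}, strong solutions are unique, and they exist for a unit time if $F_0\ge0$, $\|f_0\|_\infty$ is small and $\|f_0\|_2$ is finite.

The answer to the question is negative, even in the most favorable case.

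\begin{theorem}[Nonlinear instability]\label{main}
There exists $\de_0>0$ with the following property. For each of the two types below, there is a sequence of smooth positive data $F_{0,n}$, equal to $\M$ for large $|x|$, such that the strong solutions satisfy
\[
\|f_{0,n}\|_\infty\to0,\qquad \|f_n(t_n)\|_\infty>\de_0\quad\text{at some time $t_n$ of their lifespan.}
\]
\begin{enumerate}
\item (Fluid data.) $F_{0,n}$ is a local Maxwellian, and $\|U_{0,n}\|_{BMO^{-1}}+\|U_{0,n}\|_{L^5}\to0$.
\item (Microscopic data.) $U_{0,n}\equiv0$ and $F_{0,n}=\M(1+g_n)$, where $g_n\in C_c^\infty(\R^6)$ tends to zero uniformly together with each of its derivatives.
\end{enumerate}
Moreover, for every $A\geq1$ there exist $\de>0$, sequences of both types, times $T_n$ and radii $r_n\to\infty$ such that, if the strong solution exists on $[0,T_n]$ and $|F_n(t,x,\cdot)|_{14}\le A$ there, then
\begin{equation}\label{dens}
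\frac1{|B(0,r_n)|}\int_{B(0,r_n)}\int_{\R^3}F_n(T_n,x,v)\,dv\,dx\ge1+\frac\de4 .
\end{equation}
\end{theorem}

The linearized equation does not detect this instability.

\begin{theorem}[Linear stability]\label{lin}
There is a constant $C$ such that, for all $f_0\in L^2(\R^6)$ and $t\ge0$,
\[
\|\mathbb G^tf_0\|_\infty\le C\Big(\|f_0\|_\infty+\min\big\{\|U_0\|_{BMO^{-1}},\|U_0\|_{L^5}\big\}\Big).
\]
\end{theorem}

Theorem \ref{main} says that the solutions leave a fixed neighborhood of $\M$. We do not claim that they blow up.

\subsection{Method of proof}
Stability of $\M$ in $L^2\cap L^\infty$ was proved by Ukai--Yang \cite{UY}; see also Guo \cite{Guo}. Low frequency conditions with the Navier--Stokes scaling were reached by Liu--Shou--Xu \cite{LSX} and Duan--Ni \cite{DN}, in $\dot B^{1/2}_{2,1}$ and $\dot B^{1/2}_{2,\infty}$. These subspaces of $BMO^{-1}$ are preserved by the acoustic group. Chen--Shen--Zhang \cite{CSZ} found an instability of another kind, a short time separation of solutions below the regularity $H^1_x$. To our knowledge, neither class in Theorem \ref{main} had been decided.

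The following heuristic count explains both theorems. A converging sound wave which starts at distance $t$ from the origin survives viscosity if its width is at least $\sqrt t$. With this width and amplitude $\epsilon/\sqrt t$, its norms in $BMO^{-1}$ and $L^5$ are of order $\epsilon$. Linear focusing raises the amplitude only to $\epsilon$. However, each time the radius is halved, the nonlinearity steepens the wave by a relative amount $\epsilon$. There are about $\log t$ halvings. If $t$ is exponentially large, the wave can be made to arrive with a front much thinner than $\sqrt t$, and this front focuses to an amplitude independent of $\epsilon$.

Logarithmic steepening of spherical waves is classical \cite{Wh,John,Hor}. Outgoing waves with a monotone radiation field spread instead of breaking. Yu \cite{Yu} and Abbrescia--Speck--Yu \cite{ASY} used such sign conditions to obtain global Euler flows. Our wave is a truncated, time reversed and viscous version of these, and we need it only as an approximate solution.

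We compare it with the true solution by the relative entropy method \cite{Yau,SR}, with a corrector of Chapman--Enskog type. To produce the wave from microscopic data, we use the fact that Grad's initial layer \cite{Grad} transports momentum and energy, and we prescribe the transported amounts by the inverse function theorem.

Theorem \ref{lin} follows from the long wave-short wave decomposition, a weighted energy estimate, and the smoothing produced by mixing transport with collisions. These are the tools of the pointwise theory of Liu--Yu \cite{LY} and Lin--Wang--Wu \cite{LWW}. We use the smoothing in the form given in \cite{Guo}.

\subsection{Significant points of the paper}
\begin{itemize}
\item Choice of the profile: The wave is prescribed at the focus, so a viscous Burgers equation has to be solved backward in time. A profile with slow algebraic tails becomes smooth, in the past, on a scale larger than the viscous one. A finite Picard iteration then gives the required accuracy (Lemma \ref{profile}).
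\item Relative entropy estimate: Viscosity matters on our time scale, so comparison with an Euler flow is not enough. Lemma \ref{ent} compares $F$ with an approximate Navier--Stokes flow. Its constants depend only on one velocity moment of $F$, and on no derivative of $F$.
\item Macroscopic effect: By \eqref{dens}, the instability is not caused by the Gaussian weight in the norm. Unless a moment becomes large or the solution breaks down first, an initially uniform gas at rest is compressed by a fixed factor on a ball many mean free paths wide.
\end{itemize}

Section \ref{pre} collects known facts on the collision operator, and Section \ref{LS} proves Theorem \ref{lin}. The converging wave is built in Section \ref{wave}. Section \ref{inst} proves Theorem \ref{main}.

\section{Basic properties of the collision operator}\label{pre}

Write $\av\phi=\int\phi\M\,dv$ and $\N=\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}$. The $L^2(\M)$ norm on $\N$ is denoted by $|\cdot|$. Let $\Pi$ be the orthogonal projection of $L^2(\M)$ onto $\N$, and put
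\[
\Pi^\perp=1-\Pi,\quad \mathrm P_0=\M^{1/2}\Pi\M^{-1/2},\quad \mathrm P_1=1-\mathrm P_0,\quad \LL=-\M^{-1/2}L\M^{1/2}.
\]

\begin{lemma}[\cite{Grad,CIP,Guo}]\label{basic}
We have $L=-\nu+K$ with $\nu\asymp\jb v$, and $(Lf,f)_{L^2_v}\le-c\|\jb v^{1/2}\mathrm P_1f\|^2_{L^2_v}$. The absolute value of the kernel of $K$ defines bounded maps $L^2_v\to L^\infty_0$ and $L^\infty_\beta\to L^\infty_{\beta+1}$, $\beta\ge0$. On $L^\infty_4$, $K$ is a norm limit of operators with bounded, compactly supported kernels. The gain and loss parts of $\nu^{-1}\Gamma$ are bounded bilinear maps on $L^\infty_4$, and $|Q(G,G')|_k\le C_k|G|_{k+1}|G'|_{k+1}$.
\end{lemma}

We record two standard consequences. Both follow from the $L^2$ energy estimate, by applying Duhamel's formula for the damped transport equation repeatedly to gain the velocity weights. First, there is $\lambda_0>0$ such that, if $\pa_\tau f=Lf+S$ and $\mathrm P_0f(0)=\mathrm P_0S=0$, then
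\begin{equation}\label{hom}
\sup_{\tau\ge0}e^{\lambda_0\tau}\|f\|_{L^\infty_4}\le C\|f(0)\|_{L^\infty_4}+C\sup_{\tau\ge0}e^{\lambda_0\tau}\|\nu^{-1}S\|_{L^\infty_4}.
\end{equation}
Second, let $\|f\|_X=\sup_v\jb v^4\|f\|_{H^2_x}$. If $\pa_\tau f+\ka v\cdot\nabla f=Lf+S$ and $f(0)=0$, then, uniformly in $\ka$ and $\tau_0$,
\begin{equation}\label{inh}
\sup_{[0,\tau_0]}\|f\|_X\le C\sup_{[0,\tau_0]}\|\nu^{-1}S\|_X+C\int_0^{\tau_0}\|\nu^{-1}S\|_X\,d\tau .
\end{equation}

\begin{lemma}[{\cite[Section 4]{GMM}}]\label{gmm}
For $k>2$, the semigroup generated by $G\mapsto2Q(\M,G)$ decays exponentially in the norm $|\cdot|_k$ on the functions $G(v)$ with zero mass, momentum and energy.
\end{lemma}

Integrate this decay in time. For $k=4$, and by duality for $k=3$, we get
\begin{equation}\label{inv}
|G|_4\le C|Q(\M,G)|_4,\qquad |\LL^{-1}\Pi^\perp\Psi(v)|\le C_\Psi\jb v^3,
\end{equation}
for all such $G$ with $|G|_5<\infty$ and all polynomials $\Psi$ of degree at most three.

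\begin{lemma}[\cite{EP}]\label{ep}
Let $\cs=\sqrt{5/3}$. For small $\eta_0>0$ there is $c>0$ such that, in the operator norm of $L^2_v$ and uniformly in $\eta\in\R^3$,
\[
e^{t(L-iv\cdot\eta)}=\chi(|\eta|/\eta_0)\sum_je^{t\varrho_j(|\eta|)}P_j(\eta)+O(e^{-ct}).
\]
The sum is finite. The eigenvalues are smooth, and $\varrho_j=ic_j|\eta|-A_j|\eta|^2+O(|\eta|^3)$ with $c_j\in\{0,\pm\cs\}$ and $A_j>0$. The projections $P_j$ are smooth in $(|\eta|,\eta/|\eta|)$ up to $|\eta|=0$, where $P_j\mathrm P_1=0$.
\end{lemma}

\section{Long wave-short wave decomposition}\label{LS}

\begin{proof}[Proof of Theorem \ref{lin}]
Normalize the bracket on the right-hand side to be $1$, and let $f=\mathbb G^tf_0$.

\emph{Step 1. Reduction to a local $L^2$ bound.} Let $\mathbb S^t=e^{-t(\nu+v\cdot\nabla)}$. Given $\epsilon>0$, choose $K_\epsilon$ with a bounded, compactly supported kernel and $\|K-K_\epsilon\|\le\epsilon$. By two applications of Duhamel's formula, $f(t)$ differs from
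\[
\iint_{0\le s'\le s-\epsilon,\ s\le t}\mathbb S^{t-s}K_\epsilon\mathbb S^{s-s'}K_\epsilon f(s')\,ds'ds
\]
by at most $C+C\epsilon\sup_{s\le t}\|f(s)\|_\infty$. In this integral, integration in the intermediate velocity is a spatial average over a ball of radius at least $\epsilon$. For small $\epsilon$ we obtain
\[
\sup_{s\le t}\|f(s)\|_\infty\le C+C\sup_{s\le t}\sup_{x_0}\|f(s)\|_{L^2(B(x_0,1)\times\R^3)} .
\]
By translation invariance, it is enough to bound $\|f(t)\|_{L^2(B(0,1)\times\R^3)}$.

\emph{Step 2. Weighted energy estimate.} Fix $t$. Let $b=C_0(1+t)$ with $C_0$ large, and $w=e^{-\jb x/b}$. By Lemma \ref{basic},
\[
\frac12\frac d{ds}\|wf\|_{L^2}^2\le\frac1b\||v|^{1/2}wf\|_{L^2}^2-c\|\jb v^{1/2}\mathrm P_1wf\|_{L^2}^2\le\frac Cb\|wf\|^2_{L^2}.
\]
So the part of the datum in $|x|\ge b^2$ contributes at most $Cb^Ce^{-b}\le C$. We may therefore replace $f_0$ by $\chi_bf_0$, where $\chi_b=\chi(|x|/b^2)$. This function has $L^2$ norm at most $Cb^3$, and the term $O(e^{-ct})$ of Lemma \ref{ep} gives a bounded contribution.

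\emph{Step 3. Long waves.} Split the $j$-th term of Lemma \ref{ep} into smooth dyadic pieces $|\eta|\sim\lambda\lesssim1$. Each piece is $e^{ic_jt|\eta|}$ times a symbol whose derivatives of order $k$ are $O(\lambda^{-k}e^{-c\lambda^2t})$. By stationary phase on the sphere and integration by parts, its kernel satisfies
\[
|k_\lambda(x)|\le C\lambda^3e^{-c\lambda^2t}(1+|c_j|\lambda t)^{-1}\big(1+\lambda\big||x|-|c_j|t\big|\big)^{-4}.
\]
Hence
\[
\|k_\lambda\|_{L^1}\le C(1+\lambda t)e^{-c\lambda^2t},\qquad \|k_\lambda\|_{L^{5/4}}\le C(\lambda+\lambda^2t)^{3/5}e^{-c\lambda^2t}.
\]
For each $\theta>0$, the dyadic sum $\sum_\lambda(\lambda+\lambda^2t)^\theta e^{-c\lambda^2t}$ is bounded uniformly in $t$. This handles $\chi_b\mathrm P_1f_0$, on which the symbol gains a factor $\lambda$. It also handles $\chi_b\mathrm P_0f_0$ when $\|U_0\|_{L^5}\le1$.

Suppose instead that $\|U_0\|_{BMO^{-1}}\le1$, and let $\Delta_\lambda$ be a Littlewood--Paley projection. We have $\|U_0\|_{L^\infty}\le C$. Commuting $\Delta_\lambda$ with $\chi_b$ gives $|\Delta_\lambda(\chi_bU_0)|\le C\lambda+C(\lambda b^2)^{-1}$, which we use for $\lambda\ge b^{-2}$. For smaller $\lambda$ we use $|\Delta_\lambda(\chi_bU_0)|\le C(\lambda b^2)^3$. The resulting sum is at most $C+Ctb^{-2}\log b\le C$.
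\end{proof}

\section{The converging wave}\label{wave}

The construction depends on a small amplitude $\de$, an integer $N$, and a Knudsen number $\ka$, which is chosen last. Put
\[
\La=\log(1/\ka),\qquad T=\ka^{-1}\La^{5/4}.
\]
We replace the variables $(t,x)$ of \eqref{B} by $(\ka t-T,\ka x)$ and keep their names. The equation becomes
\begin{equation}\label{Bk}
\T F=\ka^{-1}Q(F,F),\qquad \T=\pa_t+v\cdot\nabla,\qquad -T\le t\le0 .
\end{equation}
We write $\pa=(\pa_t,\nabla)$, $r=|x|$, $\om=x/r$, and
\[
R(t)=1+\cs|t|,\qquad \sigma(t)=1+\frac{4\de}{3\cs}\log R(t).
\]
Constants $C$ are independent of $\de,N,\ka$. Constants $C'$ may depend on $\de$ and $N$, but not on $\ka$. The symbol $O_*(X)$ denotes a quantity bounded by $C'\La^{C'}X$. We always assume that $\ka$ is small in terms of $\de$ and $N$. In particular $\sigma\le C\de\La$ and $\ka=O_*(1/R)$.

We look for a local Maxwellian $\M e^{\ell}$, with $\ell(t,x)\in\N$, for which the residual
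\begin{equation}\label{res}
\RR[\ell]=\Pi\big[(1+\ell)\T\ell\big]-\ka\mathcal V\ell,\qquad \mathcal V\ell=\Pi\,v\cdot\nabla\LL^{-1}\Pi^\perp(v\cdot\nabla\ell),
\end{equation}
is small.

\subsection{Estimates on the profile}
Let $E_p=|v|^2/\sqrt{15}$ and $E(n)=E_p-n\cdot v$ for $n\in S^2$. We have
\[
\Pi(vE_p)=\cs v,\qquad \Pi(v_iv_j)=\cs E_p\de_{ij},\qquad \Pi\big(v(|v|^2-5)\big)=0.
\]
So the symmetric map $\Pi(\cs+n\cdot v)$ on $\N$ has kernel $\R E(n)$. Also $\av{E^2}=2$ and
\[
\av{(\cs+n\cdot v)E^3}=\cs\av{E_p^3}+3\cs\av{E_pv_1^2}-3\av{E_p^2v_1^2}-\av{v_1^4}=\tfrac73+5-7-3=-\tfrac83 .
\]
Define $\mu>0$ by $2\mu=\av{(n\cdot v)E\,\LL^{-1}\Pi^\perp((n\cdot v)E)}$. Then there are smooth maps $E_2,E_3:S^2\to\N$ with
\begin{equation}\label{corr}
\begin{aligned}
2\Pi[(\cs+n\cdot v)E_2]&=-\Pi[(\cs+n\cdot v)E^2]-\tfrac43E,\\
\Pi[(\cs+n\cdot v)E_3]&=\Pi\big[(n\cdot v)\LL^{-1}\Pi^\perp((n\cdot v)E)\big]-\mu E,
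\end{aligned}
\end{equation}
because both right-hand sides are orthogonal to $E$.

The leading part of the wave will be $r^{-1}a(t,\cs t+r)E(\om)$, where $a(t,\xi)=\psi_\xi(t,\xi)$ nearly solves a viscous Burgers equation. We measure the error by
\[
\mathcal E[\psi]=\psi_t-\frac2{3R}\psi_\xi^2-\mu_\ka(t)\psi_{\xi\xi},\qquad \mu_\ka(t)=\ka\mu\big(1-\chi(\ka^{1/2}|t|)\big).
\]

\begin{lemma}\label{profile}
For small $\de$ there is a smooth function $\psi$ on $[-T,0]\times\R$, supported in $|\xi|\le3\La$, such that $a=\psi_\xi$ satisfies
\begin{equation}\label{p1}
|a|\le C\de,\qquad |a_\xi|\le C\de/\sigma,\qquad a_\xi(0,\xi)=\de\jb\xi^{-4/3}\ \text{ for }|\xi|\le1 .
\end{equation}
For $|t|\le\ka^{-1/2}$ and $k\ge0$,
\begin{equation}\label{p2}
\psi_t=\frac{2a^2}{3R},\qquad |\pa_\xi^ka|\le C_k\de\sigma^k\jb\xi^{-k},\qquad |a|\le C\de\jb\xi^{-1/3}\ \text{ if }\xi\le0 .
\end{equation}
For $|t|\ge\ka^{-1/2}$ and $k\ge0$,
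\begin{equation}\label{p3}
|\pa_\xi^ka|\le C_k'\La^{-3k/4},\qquad |\pa_\xi^k\mathcal E[\psi]|\le C_k'\ka\La^{-1-3k/4-N/4}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The inviscid profile.} Fix $\zeta\in C_c^\infty(2,3)$ with integral one, and set
\[
q(y)=\chi(|y|/\La)\int_{-\infty}^y\jb s^{-4/3}ds-c_\La\zeta(y/\La),
\]
where $c_\La=O(1)$ is chosen so that $\int q=0$. Define
\[
a_0(t,\xi)=\de q(y),\qquad \xi=y+(\sigma(t)-1)q(y).
\]
The Jacobian is $J=1+(\sigma-1)q'$. For $|y|\le\La$ we have $q'=\jb y^{-4/3}$, so $J\ge1$. For $|y|\ge\La$ we have $|q^{(k)}|\le C_k\La^{-k}$, so $|J-1|\le C\de\le1/2$. Thus $a_0$ is smooth and supported in $|\xi|\le3\La$. Since $\sigma'=-4\de/(3R)$, it solves $\pa_ta_0=\frac2{3R}\pa_\xi(a_0^2)$, and its integral stays zero. Hence $\psi_0=\int_{-\infty}^\xi a_0$ is supported in $|\xi|\le3\La$, and $\pa_t\psi_0=2a_0^2/(3R)$.

In both regions $|\pa_y^jJ^{-1}|\le C_jJ^{-1}\jb y^{-j}$. Since $\pa_\xi=J^{-1}\pa_y$, we get for $k\ge1$
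\[
|\pa_\xi^ka_0|\le C_k\de\jb y^{-1/3}(\jb yJ)^{-k}\quad(|y|\le\La),\qquad |\pa_\xi^ka_0|\le C_k\de\La^{-k}\quad(|y|\ge\La).
\]
For $|y|\le\La$ we have $\jb yJ\ge\max\{\jb y,\sigma\jb y^{-1/3}\}\ge\sigma^{3/4}$. Therefore
\begin{equation}\label{a0}
|\pa_\xi^ka_0|\le C_k\de\sigma^{-1-3(k-1)/4},\qquad k\ge1 .
\end{equation}
Also $\jb\xi\le C\sigma\jb y$, and $\xi\le0$ implies $y\le\xi$. So $a_0$ satisfies \eqref{p1} and \eqref{p2}.

\emph{Step 2. Viscous corrections.} Put
\[
\mathcal E_n=\mathcal E[\psi_n],\qquad d_n=\int_t^0\mathcal E_n\,ds,\qquad \psi_{n+1}=\psi_n+d_n.
\]
Then $\mathcal E_0=-\mu_\ka\pa_\xi a_0$ and
\[
\mathcal E_{n+1}=-\frac2{3R}\,\pa_\xi(\psi_{n+1}+\psi_n)\,\pa_\xi d_n-\mu_\ka\pa_\xi^2d_n .
\]
The functions $\mathcal E_n,d_n$ vanish for $|\xi|\ge3\La$ and for $|t|\le\ka^{-1/2}$. At the remaining times $\sigma\ge c\de\La$. We claim that, for all $k$,
\[
|\pa_\xi^k\mathcal E_n|\le C'_{n,k}\ka\La^{-1-3k/4-n/4}.
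\]
For $n=0$ this follows from \eqref{a0}. Suppose that it holds up to $n$. Then $\pa_\xi^kd_n$ obeys the same bound multiplied by $|t|$. Since $\ka T=\La^{5/4}$,
\begin{equation}\label{small}
|\pa_\xi^k(\pa_\xi\psi_{n+1}-a_0)|\le C'_{n,k}\La^{-1/2-3k/4}.
\end{equation}
Compared with the bound for $\mathcal E_n$, the first term of $\mathcal E_{n+1}$ therefore gains the factor $\La^{-3/4}|t|/R$. The second gains $\ka T\La^{-3/2}=\La^{-1/4}$. This proves the claim.

Take $\psi=\psi_N$. The estimates \eqref{p2} and \eqref{p3} follow. By \eqref{small}, the corrections to $a$ and $a_\xi$ are at most $C'\La^{-1/2}$ and $C'\La^{-5/4}$. Since $\de/\sigma\ge c/\La$, \eqref{p1} holds for small $\ka$ with $C$ independent of $N$ and $\de$.
\end{proof}

\subsection{Estimates on the residual}
We take $\ell=\ell_1+\ell_2+\ell_3$. The first term is a superposition of plane sound waves,
\begin{equation}\label{plane}
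\ell_1=\mathcal S\psi:=\frac1{2\pi}\int_{S^2}\psi_{\xi\xi}(t,\cs t+n\cdot x)E(n)\,dn,\qquad\text{so that}\quad \Pi\T\ell_1=\mathcal S\psi_t .
\end{equation}
From now on $\xi=\cs t+r$ and $\bar\xi=\cs t-r$. Integration over the sphere gives
\begin{equation}\label{expl}
\mathcal S\psi=\frac{a(t,\xi)}rE(\om)-\frac{a(t,\bar\xi)}rE(-\om)+\frac{\psi(t,\xi)-\psi(t,\bar\xi)}{r^2}\,\om\cdot v .
\end{equation}
Unless indicated otherwise, $a$ is evaluated at $(t,\xi)$. The second term is the corrector
\[
\ell_2=\chi\Big(\frac{8|r-R|}R\Big)\Big[\frac{a^2}{r^2}E_2(\om)+\ka\frac{a_\xi}rE_3(\om)\Big].
\]
Both $\ell_1$ and $\ell_2$ are supported in $|\xi|\le3\La$, a set of volume $O_*(R^2)$.

The third term is a thermal wave, which cancels the initial density of the sound wave. Let $E_0=|v|^2-5$. By isotropy there are constants $\mu_0,\mu_1,\mu_2$ such that $\mathcal V(sE_0)=(\mu_0E_0+\mu_1E_p)\Delta s$ and $\Pi(vE_0^2)=\mu_2v$. Set
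\[
\ell_3=sE_0-\frac{\mu_2}{2\cs}s^2E_p+\frac{\ka\mu_1}{\cs}v\cdot\nabla s,
\]
where
\[
s=\sum_{n=0}^N\frac{(\ka\mu_0(t+T)\Delta)^n}{n!}s_0,\qquad s_0(x)=\frac3{2\sqrt{15}}\,\frac{a(-T,r-\cs T)}{\cs T}.
\]
It is supported in the fixed shell $\Sigma=\{|r-\cs T|\le3\La\}$, which has volume at most $CT^2\La$.

\begin{proposition}\label{app}
The function $\ell$ is smooth, $|\ell|\le C\de$, and the following hold.

{\rm(a)} The functions $\ell,\pa\ell,\pa\nabla\ell$ are $O_*(1/R)$ in $L^\infty_x$ and $O_*(1)$ in $L^2_x$.

{\rm(b)} $\displaystyle\int_t^0\|\pa\ell\|_{L^\infty_x}\,dt'\le C+C\log\sigma(t)$.

{\rm(c)} For each fixed $k\ge0$,
\[
\int_{-T}^0\sigma^k\,\big\||\RR[\ell]|+|\ell|^2|\pa\ell|\big\|_{L^2_x}\,dt\le C_k\de^2+C'\La^{k+(1-N)/4}+O_*(\ka^{1/2}).
\]

{\rm(d)} $\av{\ell(0,x)}\ge\de/2$ for $|x|\le1$. At time $-T$, $\ell$ is supported in $\Sigma$ and
\begin{equation}\label{start}
\ell(-T,x)=\frac{a(-T,r-\cs T)}{\cs T}\Big(\frac\cs2(|v|^2-3)-\om\cdot v\Big)+O_*(\ka^2).
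\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{profile}, $\pa_\xi^k\psi=O_*(1)$ and $\pa_\xi^k\psi_t=O_*(1/R)$. Part (a) follows from \eqref{plane} when $R\le10\La$ and from \eqref{expl} otherwise, together with $\pa_t^j\nabla^ks=O_*(\ka^{1+j})$. Formula \eqref{start} follows from \eqref{expl} and the choice of $s_0$. For $t=0$ and $|x|\le1$, \eqref{p1} and \eqref{plane} give $\av{\ell_1}\ge\sqrt{3/5}\,\de$, while $|\ell_2|\le C(\de^2+\ka)$ and $\ell_3=0$. This proves (d). For the other assertions we first consider $\tilde\ell=\ell_1+\ell_2$.

\emph{Case 1: $|t|\ge\ka^{-1/2}$.} The terms with $\bar\xi$ in \eqref{expl} vanish, and the cutoff in $\ell_2$ equals one on the support. Each derivative which does not act through $\xi$ gains a factor $O_*(1/R)$. Thus $|\pa\tilde\ell|\le C\de/(R\sigma)+O_*(R^{-2})$. By \eqref{corr} and \eqref{plane},
\begin{equation}\label{lead}
\RR[\tilde\ell]=\frac1r\Big(a_t-\frac4{3r}aa_\xi-\ka\mu a_{\xi\xi}\Big)E(\om)+O_*(R^{-3}).
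\end{equation}
The bracket equals $\pa_\xi\mathcal E[\psi]+(\mu_\ka-\ka\mu)a_{\xi\xi}+O_*(R^{-2})$. By \eqref{p3},
\[
\big\||\RR[\tilde\ell]|+|\tilde\ell|^2|\pa\tilde\ell|\big\|_{L^2_x}\le C'\ka\La^{-5/4-N/4}+O_*\big(\ka\mathbf 1_{\{|t|\le2\ka^{-1/2}\}}+R^{-2}\big).
\]
The time integral of this bound is $C'\La^{-N/4}+O_*(\ka^{1/2})$.

\emph{Case 2: $|t|\le\ka^{-1/2}$.} Terms with an explicit factor $\ka$ are $O_*(\ka)$ in $L^2_x\cap L^\infty_x$. They contribute $O_*(\ka^{1/2})$ to the time integrals, and we leave them out. In this case we write $\lesssim_\sigma$ and $O_\sigma$ for bounds up to a factor $C\sigma^C$. By \eqref{p2},
\[
|\pa_\xi^ka|\lesssim_\sigma\de\jb\xi^{-k},\qquad|\pa_\xi^k\psi_t|\lesssim_\sigma\de^2R^{-1}\jb\xi^{-k}.
\]

Suppose first that $|r-R|\ge R/8$. If $r\le7R/8$, we use \eqref{plane}, in which $\jb{\cs t+n\cdot x}\ge cR$. If $r\ge9R/8$, we use \eqref{expl}, in which $|\xi|,|\bar\xi|\ge r/9$. In both situations
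\[
|\tilde\ell|\lesssim_\sigma\frac\de{R+r},\qquad|\pa\tilde\ell|\lesssim_\sigma\frac\de{(R+r)^2},\qquad|\mathcal S\psi_t|+|\pa\ell_2|\lesssim_\sigma\frac{\de^2}{R(R+r)^2}.
\]
So the $L^2$ norm of $\RR[\tilde\ell]$ on this region is $O_\sigma(\de^2R^{-3/2})$.

Now let $|r-R|\le R/8$. The last bound in \eqref{p2} gives $|a(t,\bar\xi)|\le C\de R^{-1/3}$ and $|\psi(t,\xi)-\psi(t,\bar\xi)|\le C\de(R^{2/3}+|\xi|)$. Hence
\begin{align*}
\tilde\ell&=\frac arE+O_\sigma\big(\de R^{-4/3}+\de|\xi|R^{-2}\big),&
\T\tilde\ell&=\frac{a_\xi}r(\cs+\om\cdot v)E+O_\sigma(\de R^{-2}),\\
\mathcal S\psi_t&=\frac{4aa_\xi}{3Rr}E+O_\sigma(\de^2R^{-3}),&
\T\ell_2&=\frac{2aa_\xi}{r^2}(\cs+\om\cdot v)E_2+O_\sigma(\de^2R^{-3}),
\end{align*}
where the errors are polynomials in $v$, measured by their coefficients. In the same way, $|\pa\tilde\ell|\le C|a_\xi|/R+O_\sigma(\de R^{-2})$. Using \eqref{corr} and $r-R=\xi-1$, we find
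\[
\RR[\tilde\ell]=\frac{4aa_\xi}{3r}\Big(\frac1R-\frac1r\Big)E+O_\sigma\Big(\frac{\de^2}{R^3}+\frac{\de^2}{R^{7/3}\jb\xi}\Big)=O_\sigma\Big(\frac{\de^2}{R^3}+\frac{\de^2}{R^{7/3}\jb\xi}\Big).
\]

Combining the two regions, we have $|\tilde\ell|\lesssim_\sigma\de/R$ and
\[
\big\||\RR[\tilde\ell]|+|\tilde\ell|^2|\pa\tilde\ell|\big\|_{L^2_x}\lesssim_\sigma\de^2R^{-4/3},\qquad\|\pa\tilde\ell\|_{L^\infty_x}\le\frac{C\de}{R\sigma}+O_\sigma(\de R^{-2}).
\]
Finally, $\sigma\le C(1+\log R)$ and $\int_t^0\de/(R\sigma)\,dt'=\frac34\log\sigma(t)$. Cases 1 and 2 therefore give $|\tilde\ell|\le C\de$, (b) and (c) for $\tilde\ell$.

\emph{The thermal wave.} By \eqref{p3}, $|\nabla^ks_0|\le C'_kT^{-1}\La^{-3k/4}$. Hence $|\pa\ell_3|\le C'T^{-1}\La^{-3/4}$, whose time integral tends to zero with $\ka$. The last two terms of $\ell_3$ cancel $\mu_2s\,v\cdot\nabla s$ and $-\ka\mu_1E_p\Delta s$ in the residual. Thus
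\[
\RR[\ell_3]=(s_t-\ka\mu_0\Delta s)E_0+O_*(\ka^3),\qquad|s_t-\ka\mu_0\Delta s|\le C'\ka T^{-1}\La^{-3/2-N/4}.
\]
The norm of $|\RR[\ell_3]|+|\ell_3|^2|\pa\ell_3|$ in $L^1_tL^2_x$ is therefore at most $C'\La^{(1-N)/4}+O_*(\ka)$. The supports of $\tilde\ell$ and $\ell_3$ meet only while $\cs(t+T)\le6\La$, and then the cross terms are $O_*(\ka)$ in $L^2_x$. Since $\sigma^k\le C_k\La^k$, the proof is complete.
\end{proof}

\section{Nonlinear instability}\label{inst}

Let $M=\M e^\ell$. For a solution $F$ of \eqref{Bk} define
\[
h(t,x)=\int\Big(F\log\frac FM-F+M\Big)dv,\qquad H(t)=\int h\,dx .
\]
We first make $H$ small at the end of the initial layer, and then control it up to $t=0$.

\subsection{Inside the initial layer}

\begin{proposition}\label{layer}
There is $g\in C_c^\infty(\R^6)$ with $\Pi g=0$ and $\|g\|_{C^k}\le C'_k\La^{-1/4}$ for all $k$, such that the strong solution of \eqref{Bk} with $F(-T)=\M(1+g)$ exists up to $t_0=-T+\ka\La^2$ and satisfies $H(t_0)=O_*(\ka)$.
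\end{proposition}

\begin{proof}
\emph{Step 1. Prescribing the fluxes.} For $\om\in S^2$, the five functions
\[
1,\quad\om\cdot v,\quad|v|^2,\quad B_1=\LL^{-1}\Pi^\perp\big((\om\cdot v)^2\big),\quad B_2=\tfrac16\LL^{-1}\Pi^\perp\big((\om\cdot v)|v|^2\big)
\]
are linearly independent and symmetric about the axis $\om$. So there are smooth, compactly supported functions $\varphi_1,\varphi_2$ of $(\om\cdot v,|v|^2)$ with $\Pi\varphi_i=0$ and $\av{\varphi_iB_j}=\de_{ij}$. For small $z\in\R^2$, let $\mathfrak f(\tau;z,\om)$ solve the homogeneous problem
\[
\pa_\tau\mathfrak f=L\mathfrak f+\Gamma(\mathfrak f,\mathfrak f),\qquad\mathfrak f(0)=\M^{1/2}(z_1\varphi_1+z_2\varphi_2).
\]
By \eqref{hom} and the implicit function theorem, $\mathfrak f$ is smooth in $(z,\om)$ for the norm on the left of \eqref{hom}, and $\mathrm P_0\mathfrak f=0$. Its total flux is
\[
\mathcal Y(z,\om)=\int_0^\infty\Pi\big(v\,\M^{-1/2}\mathfrak f\big)\,d\tau\in\N^3 .
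\]
The function $\om\cdot\mathcal Y$ is axially symmetric. It has mean zero because $\mathfrak f$ carries no momentum. By rotation invariance,
\[
\om\cdot\mathcal Y=Y_1(z)\,\om\cdot v+Y_2(z)(|v|^2-3).
\]
The choice of $\varphi_i$ gives $Y(z)=z+O(|z|^2)$. Since $|\psi|\le C\La$ and $\ka T=\La^{5/4}$, we can define $z(r)$ by
\[
Y(z(r))=\frac{\psi(-T,r-\cs T)}{\ka\cs T}\Big(1,-\frac\cs2\Big).
\]
This function is supported in $\Sigma$, and $\|z\|_{C^k}\le C'_k\La^{-1/4}$. Put $g=z_1(r)\varphi_1+z_2(r)\varphi_2$, with $\om=x/r$. Derivatives of $\om$ are $O(\ka)$ on $\Sigma$, so \eqref{start} gives
\begin{equation}\label{match}
-\ka\,\mathrm{div}_x\mathcal Y(z(r),\om)=\ell(-T,x)+O_*(\ka^2)\mathbf 1_\Sigma .
\end{equation}

\emph{Step 2. Expansion.} In the time $\tau=(t+T)/\ka$, the equation is $\pa_\tau f+\ka v\cdot\nabla f=Lf+\Gamma(f,f)$. Let $f^0=\mathfrak f(\tau;z(r),\om)$, and solve
\[
\pa_\tau f^1=Lf^1+2\Gamma(f^0,f^1)-v\cdot\nabla f^0,\qquad f^1(0)=0 .
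\]
Each $x$-derivative of $f^0$, including order zero, is at most $C'\La^{-1/4}e^{-\lambda_0\tau}$ in $L^\infty_4$. We have $\mathrm P_0f^1=-\int_0^\tau\mathrm P_0(v\cdot\nabla f^0)$, and \eqref{hom} applies to $\mathrm P_1f^1$ because $|v|\le C\nu$. Thus $f^1$ is supported in $\Sigma$, and, in $L^\infty_4$,
\[
f^1=-\M^{1/2}\mathrm{div}_x\mathcal Y+O(C'e^{-\lambda_0\tau}).
\]
The same holds for its $x$-derivatives. The remainder $u=f-f^0-\ka f^1$ has zero initial value and must solve
\[
\pa_\tau u+\ka v\cdot\nabla u=Lu+2\Gamma(f^0+\ka f^1,u)+\Gamma(u,u)+\ka^2\big(\Gamma(f^1,f^1)-v\cdot\nabla f^1\big).
\]
Since $|\Sigma|^{1/2}=O_*(\ka^{-1})$, the last term divided by $\nu$ is $O_*(\ka)$ in $X$. Moreover $H^2_x$ is an algebra. By \eqref{inh}, the Duhamel map on $[0,\La^2]$ sends a function of norm $\epsilon$ in $L^\infty_\tau X$ to one of norm at most
\[
C'(\La^{-1/4}+\ka\La^2)\epsilon+C\La^2\epsilon^2+O_*(\ka).
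\]
Differences are estimated in the same way. The map is therefore a contraction on a ball of radius $O_*(\ka)$. This gives the strong solution up to $t_0$. By \eqref{match} and Proposition \ref{app}(a),
\[
\|f(t_0)-\M^{1/2}\ell(t_0)\|_{L^2(\R^6)}=O_*(\ka).
\]

\emph{Step 3. The entropy.} Write $F(t_0)=\M(1+p)$, so that
\[
h=\av{(1+p)\log(1+p)-p-p\ell+e^\ell-1-\ell}.
\]
For $p\ge-1$ we have $(1+p)\log(1+p)-p\le\frac12p^2+\frac12p_-^3$. Also $p_-\le\min\{1,|p-\ell(v)|\}+|\ell(v)|$. Hence $h\le C\av{(p-\ell)^2}+C|\ell|^3$. By Proposition \ref{app}(a), $\int|\ell(t_0)|^3dx=O_*(\ka)$, and the result follows.
\end{proof}

\subsection{Outside the initial layer}
In the next lemma, $\ell$ may be any smooth $\N$-valued function with compact support in $x$.

\begin{lemma}[Relative entropy estimate]\label{ent}
Let $\ka$ and $\sup|\ell|$ be smaller than an absolute constant. Let $F$ be a strong solution of \eqref{Bk} on $[t_0,0]$ such that $|F|_{14}\le A$ and $\jb v^{-2}\log F$ is bounded. Set
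\begin{align*}
\alpha&=\|\pa\ell\|_{L^\infty_x}+\ka\|\pa\nabla\ell\|_{L^\infty_x},\\
\beta&=\big\||\RR[\ell]|+|\ell|^2|\pa\ell|+\ka|\pa\ell|^2+\ka|\ell||\pa\nabla\ell|\big\|_{L^2_x},\\
\gamma&=\int\big(\ka|\ell||\pa\ell|^2+\ka^2|\pa\ell|^2+\ka^2|\pa\nabla\ell|^2\big)dx,
\end{align*}
and $\Theta(t)=\exp(C_A\int_t^0\alpha)$. For a suitable constant $C_A$, depending only on $A$,
\[
H(0)^{1/2}\le C_A\Theta(t_0)\Big(H(t_0)+\sup\gamma+\int_{t_0}^0\gamma\,dt\Big)^{1/2}+C_A\int_{t_0}^0\Theta\beta\,dt .
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $A$. Let $Z=F(v)F(v_*)$, $Z'=F(v')F(v'_*)$ and $d\mathsf b=|(v-v_*)\cdot n|\,dn\,dv_*dv$. The entropy dissipation is
\[
D=\frac14\int(Z'-Z)\log\frac{Z'}Z\,d\mathsf b.
\]
The Gaussian upper and lower bounds on $F$ justify the chain rule along characteristics. Outside the support of $\ell$, the integrand of $h$ is at most $f^2$, so we can integrate in $x$. This gives
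\begin{equation}\label{H}
\frac{dH}{dt}+\frac1\ka\int D\,dx=-\iint W\T\ell\,dv\,dx,\qquad W=F-M .
\end{equation}

\emph{Step 1. The microscopic part.} Since $h\ge\int(\sqrt F-\sqrt M)^2dv$, the Cauchy--Schwarz inequality gives $|W|_7\le C\sqrt h$. Write $W=Mm+G$, where $m\in\N$ and $G$ has zero mass, momentum and energy. Then $|m|+|G|_7\le C\sqrt h$. As $Q(M,M)=Q(M,Mm)=0$,
\begin{equation}\label{Qexp}
Q(F,F)=2Q(\M,G)+2Q(M-\M,G)+Q(W,W).
\end{equation}
The elementary inequality
\begin{equation}\label{logmean}
(Z'-Z)^2\le\tfrac12(Z'+Z)(Z'-Z)\log(Z'/Z)
\end{equation}
implies $|Q(F,F)|_4\le C|F|_9\sqrt D$. By \eqref{inv} and \eqref{Qexp},
\begin{equation}\label{G}
|G|_4\le C\big(\sqrt D+h+|\ell|\sqrt h\big).
\end{equation}

\emph{Step 2. The viscous flux.} Put
\[
\Psi=\Pi^\perp(v\cdot\nabla\ell),\qquad\phi=\LL^{-1}\Psi,\qquad d=\av{\phi\Psi},\qquad J=\int\phi\,Q(F,F)\,dv .
\]
By \eqref{inv}, $|\phi|\le C|\nabla\ell|\jb v^3$ and $|\T\phi|\le C|\pa\nabla\ell|\jb v^4$. The symmetry of $\LL$ gives
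\[
\int G\T\ell\,dv=\int G\Psi\,dv=-2\int\phi\,Q(\M,G)\,dv.
\]
Using \eqref{Qexp} and \eqref{G}, and expanding $e^\ell$, we obtain
\begin{equation}\label{flux}
-\int W\T\ell\,dv=-\av{m(1+\ell)\T\ell}+J+O\Big(|\pa\ell|\big(h+|\ell|\sqrt D+|\ell|^2\sqrt h\big)\Big).
\end{equation}

Let $[\phi]=\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*)$. Then
\[
J=-\frac14\int(Z'-Z)[\phi]\,d\mathsf b,\qquad d=\frac14\int\M(v)\M(v_*)[\phi]^2d\mathsf b.
\]
Since $|F-\M|_7\le C(|\ell|+\sqrt h)$, inequality \eqref{logmean} yields
\[
J^2\le\frac D4\int Z[\phi]^2d\mathsf b\le D\big(d+C|\pa\ell|^2(|\ell|+\sqrt h)\big).
\]
With $\vartheta=|\ell|+\ka\le1/2$, it follows that
\begin{equation}\label{J}
2J\le\frac{1-\vartheta}\ka D+\ka d+C\ka|\pa\ell|^2(\vartheta+\sqrt h).
\end{equation}

\emph{Step 3. The corrector.} Let $I=\ka\iint\phi W\,dv\,dx$. Then $|I|\le H/2+C\gamma$. Since $\T W=\ka^{-1}Q(F,F)-M\T\ell$,
\begin{equation}\label{I}
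\frac{dI}{dt}=\int J\,dx-\ka\iint M\phi\,\T\ell\,dv\,dx+\ka\iint W\T\phi\,dv\,dx .
\end{equation}
From $\Pi\phi=\Pi\pa_t\phi=0$ and \eqref{G},
\begin{align*}
\int M\phi\,\T\ell\,dv&=d+O(|\ell||\pa\ell|^2),\\
\int W\T\phi\,dv&=\av{m\mathcal V\ell}+O\Big(|\pa\nabla\ell|\big(\sqrt D+h+|\ell|\sqrt h\big)\Big).
\end{align*}
Add \eqref{H} and \eqref{I}, and use \eqref{flux}. The main terms in the integrand of $\frac d{dt}(H+I)$ are
\[
-\ka^{-1}D+2J-\ka d-\av{m\RR[\ell]} .
\]
After \eqref{J} is applied, $\ka d$ cancels and $-\vartheta D/\ka$ remains. This absorbs the errors which contain $\sqrt D$, because
\[
C\big(|\ell||\pa\ell|+\ka|\pa\nabla\ell|\big)\sqrt D\le\frac\vartheta\ka D+C\ka|\ell||\pa\ell|^2+C\ka^2|\pa\nabla\ell|^2 .
\]
We conclude that
\[
\frac d{dt}(H+I)\le C\big(\alpha H+\beta\sqrt H+\gamma\big).
\]
The function $Y=H+I+C\sup\gamma+C\int_t^0\gamma$ satisfies $Y\ge H/2$ and $Y'\le C(\alpha Y+\beta\sqrt Y)$. Gronwall's lemma for $\sqrt Y$ finishes the proof.
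\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{The data.} For type (1), take $F(-T)=\M e^{\ell(-T)}$ and $t_0=-T$, so that $H(t_0)=0$. For type (2), take the datum and the time $t_0$ of Proposition \ref{layer}. The sequences are obtained by letting $\ka\to0$ with $\de,N$ fixed. The properties of type (2) follow from Proposition \ref{layer}, since the return to the original variable $\tilde x=x/\ka$ only decreases spatial derivatives.

For type (1), $\|f_0\|_\infty=O_*(\ka)$. In the variable $\tilde x$, the shell $\Sigma$ has volume at most $CT^2\La\ka^{-3}$. By \eqref{start},
\[
\|U_0\|_{L^5}^5\le C\La(\ka T)^{-3}=C\La^{-11/4}.
\]
Moreover, each component of $U_0$ has the form
\[
\mathrm{div}_{\tilde x}\Big(\frac{\psi(-T,r-\cs T)}{\ka\cs T}\,k(\om)\,\om\Big)+O_*(\ka^2)\mathbf 1_\Sigma
\]
with a fixed smooth function $k$. The vector field is bounded by $C\La^{-1/4}$, and the last term is $O_*(\ka^{1/3})$ in $L^3(d\tilde x)$. Hence $\|U_0\|_{BMO^{-1}}\to0$.

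\emph{The compression.} Fix $A$. Suppose that the strong solution exists on $[-T,0]$ with $|F|_{14}\le A$. Both data are bounded below by $c\M^2$, and the collision frequency of $F$ is at most $CA\jb v$. Therefore $\jb v^{-2}\log F$ is bounded on this time interval, and Lemma \ref{ent} applies.

By Proposition \ref{app}(a) and (b), $\Theta(t)\le C_1\sigma(t)^{C_1}$, where $C_1$ depends only on $A$. By part (a), $\gamma$ and the last two terms of $\beta$ are $O_*(\ka/R)$, so their time integrals are $O_*(\ka)$. We also know that $H(t_0)=O_*(\ka)$. Part (c) now gives
\[
H(0)^{1/2}\le C_2\de^2+C'\La^{C_1+(1-N)/4}+O_*(\ka^{1/2}).
\]
Here $C_2$ depends only on $A$, and $C'$ may now depend on $A$ as well. Fix $N>4C_1+1$. Then $H(0)^{1/2}\le2C_2\de^2$ for small $\ka$.

On the unit ball at time $0$, Proposition \ref{app}(d) gives $\int M\,dv\ge1+\av\ell\ge1+\de/2$. Since $|F-M|_0\le C_A\sqrt h$, the mean density of $F(0)$ on this ball is at least $1+\de/2-C_3\de^2$, with $C_3$ depending only on $A$. Choose $\de$ so that $C_3\de\le1/4$. In the original variables this is \eqref{dens}, with radius $1/\ka$ and time $T/\ka$.

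\emph{The instability.} Choose $A$ so that $\|f\|_\infty\le1$ implies $|F|_{14}\le A$, and let $\de$ be as above. Choose $\de_0\le1$ below the threshold of the local theory, and so small that $\|f\|_\infty\le\de_0$ implies $\int F\,dv\le1+\de/8$. If $\|f(t)\|_\infty\le\de_0$ held throughout the lifespan, the solution would be global and would contradict \eqref{dens}. \qed

\end{document}
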